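\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone heteroclinic solutions by linear iteration]{Monotone heteroclinic solutions in cylinders by linear iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Regibus and Ruiz, which provides strictly monotone heteroclinic solutions to semilinear Dirichlet problems in cylinders. We start from an explicit monotone profile and repeatedly solve one linear problem in the whole cylinder. Each step preserves monotonicity and does not increase the energy, and suitable translates of the iterates converge, along a subsequence, to the desired solution. No minimization in the cylinder, approximation of the nonlinear problem by bounded domains, or Hamiltonian identity is needed.
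\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega=\omega\times\R$, where $\omega\subseteq\R^{N-1}$, $N\ge2$, is a bounded smooth domain. Points of $\Omega$ are written $x=(x',x_N)$, and $e_N$ is the unit vector along the axis. Given $f\in C^1(\R)$, this note concerns the problem
\begin{equation}\label{PB}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
A solution is called heteroclinic if, as $x_N\to\pm\infty$, it approaches two distinct solutions of the problem on the cross-section,
\begin{equation}\label{section}
\begin{cases}
-\Delta_{x'}\phi=f(\phi)&\text{in }\omega,\\
\phi=0&\text{on }\partial\omega.
\end{cases}
\end{equation}

Such solutions were constructed variationally by Rabinowitz~\cite{Ra94,Ra02} in a periodic framework. They can also be viewed as connecting orbits in a function space, see~\cite{MS,Sm}. For the related theory of travelling fronts in cylinders, see~\cite{BN,Ve}.

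The energy associated with~\eqref{section} is $I\colon H^1_0(\omega)\to(-\infty,+\infty]$,
\[
I(\phi)=\int_\omega\Big(\frac12|\nabla_{x'}\phi|^2-F(\phi)\Big)\,dx',\qquad F(s)=\int_0^sf(\sigma)\,d\sigma.
\]
De Regibus and Ruiz~\cite{DR} work under the following hypotheses:
\begin{gather}
\label{H1}\tag{H1}
I\ge0=I(0)\text{ on }H^1_0(\omega),\text{ and $0$ is isolated among the minimizers of }I;\\
\label{H2}\tag{H2}
I(\psi)=0\text{ for some }\psi\in H^1_0(\omega)\text{ with }\psi>0.
\end{gather}
These imply that $I$ has a smallest positive minimizer $\varphi$ (Lemma~\ref{minimal} below). Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{DR}.

\begin{thm}[De Regibus and Ruiz]\label{tmain}
Let $f\in C^1(\R)$ satisfy~\eqref{H1} and~\eqref{H2}, and let $\alpha\in(0,1)$. Then~\eqref{PB} has a solution $u\in C^{2,\alpha}(\overline\Omega)$ with
\[
0<u<\varphi\quad\text{and}\quad\partial_{x_N}u>0\quad\text{in }\Omega,
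\]
and such that, uniformly in $\omega$,
\[
\lim_{x_N\to-\infty}u(\cdot,x_N)=0,\qquad\lim_{x_N\to+\infty}u(\cdot,x_N)=\varphi.
\]
\end{thm}

In~\cite{DR} this theorem is applied to build bounded entire solutions in the plane which have no critical points and are not one-dimensional. These in turn give non-shear steady Euler flows without stagnation points.

For the proof we fix a large constant $K$ and a monotone profile $u_0$ joining $0$ to $\varphi$, and we solve successively
\begin{equation}\label{scheme}
-\Delta u_n+Ku_n=f(u_{n-1})+Ku_{n-1}\quad\text{in }\Omega,\qquad u_n=0\quad\text{on }\partial\Omega.
\end{equation}
By comparison, every $u_n$ is monotone and lies between $0$ and $\varphi$. The energy is nonnegative by~\eqref{H1}, and it drops by at least $\frac K2\norm{u_n-u_{n-1}}_{L^2}^2$ at each step. Hence the increments tend to zero, and every limit of translates of the $u_n$ solves~\eqref{PB}. The limit has finite energy, and this identifies its behaviour at infinity.

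\subsection{Relation to earlier work}

The proof in~\cite{DR} minimizes the energy on $\omega\times(-n,n)$. It obtains regularity at the edges by reflection, and monotonicity from the second variation. The Hamiltonian identity of~\cite{Gui} and unique continuation then show that the transition moves away from both ends as $n\to\infty$, and the same identity determines the limits at infinity. Gui, Ruiz, Xie and Xu~\cite[Section 2]{GRXX} follow this route for two adjacent minimizers in a strip, with Hopf's lemma in place of unique continuation. None of these steps occurs below. The iteration takes place in the whole cylinder, so there are no edges or ends to control. Monotonicity is present from the start, so it does not have to be recovered by stability, sliding or rearrangement, as it would be after a direct minimization.

The ingredients of the argument are known. The scheme~\eqref{scheme} is that of the method of sub- and supersolutions~\cite{Sa}, although here $u_0$ need not be either, and the sequence need not be monotone in $n$. Order-preserving recursions on monotone profiles are a standard tool for travelling waves~\cite{We,WZ}. The decrease of the energy is the convex splitting inequality of numerical analysis~\cite{ES,Ey}, and the use of a Lyapunov functional for fronts goes back to Fife and McLeod~\cite{FM}. The closest methods known to us are those of Herrmann and Rademacher~\cite{HR}, who find fronts in atomic chains by minimizing an action on an invariant set of monotone profiles, and of Blass, de la Llave and Valdinoci~\cite{BLV}, who find plane-like minimizers through an order-preserving Sobolev gradient flow. Indeed, \eqref{scheme} is an Euler step for a flow of this type. Our contribution is the observation that these ideas give Theorem~\ref{tmain} directly.

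\subsection{Organization of the paper}

Section~\ref{sec2} contains the proof of Theorem~\ref{tmain}. Section~\ref{sec3} deals only with the cross-section: it constructs the function $\varphi$ appearing in the statement, so that no result of~\cite{DR} is used.

\section{Proof of Theorem~\ref{tmain}}\label{sec2}

We use the following facts from Lemma~\ref{minimal}: $f(0)=0$, the function $\varphi\in C^{2,\alpha}(\overline\omega)$ is a positive solution of~\eqref{section}, and
\begin{equation}\label{gap}
\{\phi\in H^1_0(\omega):\ 0\le\phi\le\varphi,\ I(\phi)=0\}=\{0,\varphi\}.
\end{equation}
Fix $K>0$ with $|f'|\le K$ on $[0,\max\varphi]$, and put $g(s)=f(s)+Ks$. Then $0\le g'\le2K$ on that interval. Functions on $\omega$ are also regarded as functions on $\Omega$, and $C^{k,\alpha}(\overline\Omega)$ consists of the functions whose norm on the whole cylinder is finite.

We first recall the standard linear theory.

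\begin{lemma}\label{linear}
For every $h\in C^{0,\alpha}(\overline\Omega)$ the problem
\begin{equation}\label{lin}
-\Delta w+Kw=h\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega,
\end{equation}
has a unique bounded classical solution. If $h\ge0$ then $w\ge0$. Moreover, with $C=C(\omega,K,\alpha)$,
\begin{equation}\label{est}
\norm{w}_{C^{1,\alpha}(\overline\Omega)}\le C\norm{h}_{L^\infty(\Omega)},\qquad
\norm{w}_{C^{2,\alpha}(\overline\Omega)}\le C\norm{h}_{C^{0,\alpha}(\overline\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a bounded solution with $h\ge0$, and let $\varepsilon>0$. The function $w+\varepsilon\cosh(\sqrt Kx_N)$ solves the same equation, so it has no negative interior minimum. It is positive on $\partial\Omega$ and for large $|x_N|$, hence it is nonnegative. Letting $\varepsilon\to0$ gives $w\ge0$, and uniqueness follows.

For existence, multiply $h$ by cutoff functions $\eta(x_N/m)$ and solve in $H^1_0(\Omega)$. By the weak maximum principle these solutions are bounded by $\norm{h}_{L^\infty}/K$. The local estimates up to the boundary \cite[Corollary 8.36 and Sections 6.1--6.4]{GT} bound the $C^{1,\alpha}$ and $C^{2,\alpha}$ norms of a solution $w$ on $\overline\omega\times[t-1,t+1]$ by $C(\norm w_{L^\infty}+\norm h_{L^\infty})$ and $C(\norm w_{L^\infty}+\norm h_{C^{0,\alpha}})$ respectively, with $C$ independent of $t$. Letting $m\to\infty$ along a subsequence, we obtain a solution satisfying~\eqref{est}.
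\end{proof}

We work in the class of monotone profiles
\[
\mathcal A=\{v\in C^{1,\alpha}(\overline\Omega):\ 0\le v\le\varphi,\ \partial_{x_N}v\ge0\}.
\]
Each $v\in\mathcal A$ has pointwise limits $v_\pm(x')=\lim_{t\to\pm\infty}v(x',t)$. By the Ascoli--Arzel\`a theorem, the translates $v(\cdot+te_N)$ converge to $v_\pm$ in $C^1(\overline\omega\times[-1,1])$. Thus, as $t\to\pm\infty$,
\begin{equation}\label{ends}
v(\cdot,t)\to v_\pm\ \text{ in }C^1(\overline\omega),\qquad\partial_{x_N}v(\cdot,t)\to0\ \text{ uniformly in }\overline\omega.
\end{equation}
Set $\mathcal L(v)=\frac12|\nabla v|^2-F(v)$. Since $v\in\mathcal A$ vanishes on $\partial\Omega$, hypothesis~\eqref{H1} gives
\begin{equation}\label{slice}
\int_\omega\mathcal L(v)(x',t)\,dx'\ge I(v(\cdot,t))\ge0\quad\text{for all }t\in\R.
\end{equation}
Hence we may define the energy as the iterated integral
\[
J(v)=\int_\R\Big(\int_\omega\mathcal L(v)(x',t)\,dx'\Big)dt\in[0,+\infty].
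\]

The next proposition describes one step of the iteration, and is the core of the proof.

\begin{prop}\label{step}
Let $v\in\mathcal A$ with $J(v)<\infty$, and let $w$ be the bounded solution of~\eqref{lin} with $h=g(v)$. Then:
\begin{enumerate}
\item $w\in\mathcal A$;
\item $J(w)+\frac K2\norm{w-v}^2_{L^2(\Omega)}\le J(v)$;
\item $w_\pm=v_\pm$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda>0$. The functions $0$, $w$, $w(\cdot+\lambda e_N)$ and $\varphi$ solve~\eqref{lin} with the respective right-hand sides
\[
0\le g(v)\le g(v(\cdot+\lambda e_N))\le g(\varphi).
\]
By Lemma~\ref{linear} they are ordered in the same way, which proves (1).

Since $p\mapsto\frac12|p|^2$ is convex, $F''\ge-K$ on $[0,\max\varphi]$, and $f(v)=-\Delta w+K(w-v)$, we have pointwise
\begin{align*}
\mathcal L(w)-\mathcal L(v)&\le\nabla w\cdot\nabla(w-v)-f(v)(w-v)+\frac K2(w-v)^2\\
&=\divv\big((w-v)\nabla w\big)-\frac K2(w-v)^2.
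\end{align*}
Integrate over $\omega\times(-R,R)$. The flux through the lateral boundary is zero, because $w=v=0$ there. The flux through $\omega\times\{\pm R\}$ tends to zero as $R\to\infty$, because $w-v$ is bounded and $\partial_{x_N}w(\cdot,\pm R)\to0$ by~\eqref{ends}. This proves (2). In particular $w-v\in L^2(\Omega)$, so its limits $w_\pm-v_\pm$ vanish, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $u_0(x)=\xi(x_N)\varphi(x')$, where $\xi$ is smooth and nondecreasing, $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[1,\infty)$. Then $u_0\in\mathcal A$, and $J(u_0)<\infty$ because $I(0)=I(\varphi)=0$. Define $u_n$ by~\eqref{scheme}. By Proposition~\ref{step}, each $u_n$ belongs to $\mathcal A$ and has limits $0$ at $-\infty$ and $\varphi$ at $+\infty$, and
\[
J(u_n)+\frac K2\sum_{k=1}^n\norm{u_k-u_{k-1}}_{L^2(\Omega)}^2\le J(u_0).
\]
As $J\ge0$, the series converges. Therefore
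\begin{equation}\label{residual}
\norm{\Delta u_n+f(u_n)}_{L^2(\Omega)}=\norm{g(u_n)-g(u_{n-1})}_{L^2(\Omega)}\le2K\norm{u_n-u_{n-1}}_{L^2(\Omega)}\to0.
\end{equation}
Since $0\le u_n\le\varphi$, the first estimate in~\eqref{est} shows that $(u_n)$ is bounded in $C^{1,\alpha}(\overline\Omega)$. The second then shows that it is bounded in $C^{2,\alpha}(\overline\Omega)$.

Fix $z'\in\omega$ and choose $z_n\in\R$ with $u_n(z',z_n)=\frac12\varphi(z')$. A subsequence of $u_n(\cdot+z_ne_N)$ converges in $C^2_{loc}(\overline\Omega)$ to some $u\in\mathcal A\cap C^{2,\alpha}(\overline\Omega)$, and $u$ solves~\eqref{PB} by~\eqref{residual}. By~\eqref{slice}, Fatou's lemma and the translation invariance of $J$,
\[
\int_\R I(u(\cdot,t))\,dt\le J(u_0)<\infty.
\]
The integrand is nonnegative and, by~\eqref{ends}, tends to $I(u_\pm)$ as $t\to\pm\infty$. Hence $I(u_\pm)=0$, and $u_\pm\in\{0,\varphi\}$ by~\eqref{gap}. Since
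\[
u_-(z')\le u(z',0)=\tfrac12\varphi(z')\le u_+(z'),
\]
we get $u_-=0$ and $u_+=\varphi$. These limits are uniform by~\eqref{ends}.

It remains to prove the strict inequalities. The $C^1$ function $\zeta=\partial_{x_N}u$ is nonnegative, is not identically zero, and satisfies $-\Delta\zeta+K\zeta=g'(u)\zeta\ge0$ weakly. By the strong maximum principle~\cite[Theorem 8.19]{GT}, $\zeta>0$ in $\Omega$. Consequently $0=u_-<u<u_+=\varphi$ in $\Omega$.
\end{proof}

\section{On the assumptions~\eqref{H1} and~\eqref{H2}}\label{sec3}

The existence of $\varphi$ is~\cite[Lemma 3.2]{DR}. The proof below uses the same compactness and the same comparison of a minimum with a maximum, but does not need the minimizers to be totally ordered.

\begin{lemma}\label{minimal}
Assume~\eqref{H1} and~\eqref{H2}. Then $f(0)=0$, and~\eqref{section} has a positive solution $\varphi\in C^{2,\alpha}(\overline\omega)$ satisfying~\eqref{gap}. Moreover, $\varphi\le\phi$ for every positive minimizer $\phi$ of $I$.
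\end{lemma}

\begin{proof}
The function $\psi$ in~\eqref{H2} is bounded (see Lemma~\ref{bounded}). Let
\[
\mathcal M=\{\phi\in H^1_0(\omega):\ 0\le\phi\le\psi,\ I(\phi)=0\}.
\]
Its elements are uniformly bounded minimizers, so they solve~\eqref{section}; in particular $f(0)=0$. By the global $C^{1,\alpha}$ and Schauder estimates, $\mathcal M$ is bounded in $C^{2,\alpha}(\overline\omega)$. Being closed, it is compact in $C^2(\overline\omega)$. Since $0$ is isolated, $\mathcal M\setminus\{0\}$ is compact as well, and it contains $\psi$.

Let $\varphi$ minimize $\int_\omega\phi\,dx'$ over $\mathcal M\setminus\{0\}$. This choice gives~\eqref{gap}. With $K$ as in Section~\ref{sec2} we have $-\Delta_{x'}\varphi+K\varphi\ge0$, so $\varphi>0$ by the strong maximum principle. Finally, if $\phi$ is any positive minimizer, then
\[
I(\min\{\varphi,\phi\})+I(\max\{\varphi,\phi\})=I(\varphi)+I(\phi)=0.
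\]
Both terms on the left are nonnegative, so they vanish, and~\eqref{gap} gives $\min\{\varphi,\phi\}=\varphi$.
\end{proof}

In~\cite{DR} minimizers of $I$ are treated throughout as bounded classical solutions. With that convention the proof is already complete. Since no growth condition on $f$ is stated, we check that the convention costs no generality. This verification, a standard De Giorgi iteration, is independent of the way the heteroclinic solution is constructed.

\begin{lemma}\label{bounded}
Under~\eqref{H1}, every nonnegative minimizer $\psi$ of $I$ is bounded.
\end{lemma}

\begin{proof}
Let $d=N-1$. If $d=1$ then $H^1_0(\omega)\subset L^\infty(\omega)$. Otherwise, put $q=2d/(d-2)$ if $d\ge3$, and $q=8$ if $d=2$.

\medskip
\emph{Step 1: there is $C$ such that, for $s\ge1$, $F(s)\le Cs^q$ if $d\ge3$ and $F(s)\le e^{Cs^2}$ if $d=2$.}

Since $I$ is defined and greater than $-\infty$, the positive part $F^+(\phi)$ is integrable for every $\phi\in H^1_0(\omega)$. If the claim fails, then for each $j\ge1$ there is $s_j\ge1$ with $F(s_j)\ge(2^js_j)^q$, respectively $F(s_j)\ge e^{4^js_j^2}$. Put $r_j=F(s_j)^{-1/d}$. Let $\phi_j$ be the continuous function equal to $s_j$ on a ball of radius $r_j$, zero outside the concentric ball of radius $\sqrt{r_j}$, and harmonic in between. Its Dirichlet integral is at most $Cs_j^2r_j^{d-2}$, respectively $Cs_j^2/|\log r_j|$, hence at most $C4^{-j}$. As $\sum\sqrt{r_j}<\infty$, for $j_0$ large the supports with $j\ge j_0$ can be placed disjointly in $\omega$. Then $\phi=\sum_{j\ge j_0}\phi_j\in H^1_0(\omega)$, while $\int_\omega F^+(\phi)\ge|B_1|\sum_{j\ge j_0}F(s_j)r_j^d=\infty$, a contradiction.

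\medskip
\emph{Step 2: $\psi\in L^\infty(\omega)$.}

Given $k\ge1$, let $m$ maximize $F$ on $[0,k]$, so that $F(m)\ge0$. From $I(\psi)\le I(\min\{\psi,m\})$ we get
\[
\frac12\int_{\{\psi>k\}}|\nabla_{x'}\psi|^2\le\int_{\{\psi>m\}}\big(F(\psi)-F(m)\big)\le\int_{\{\psi>k\}}F(\psi).
\]
If $d\ge3$, the last integral is at most $C\int_{\{\psi>k\}}\psi^q$. If $d=2$, then $e^{c\psi^2}\in L^1(\omega)$ for every $c>0$, by Trudinger's inequality~\cite[Theorem 7.15]{GT} applied to $(\psi-\ell)^+$ with $\ell$ large. So $F^+(\psi)\in L^2(\omega)$, and the last integral is at most $C|\{\psi>k\}|^{1/2}$. In both cases the Sobolev inequality yields
\[
\int_{\{\psi>k\}}(\psi-k)^q\le C\Big(\int_{\{\psi>k\}}\psi^q\Big)^{\gamma}\quad\text{for all }k\ge1,
\]
with $\gamma=q/2>1$ if $d\ge3$, and $\gamma=2$ if $d=2$.

For $M\ge1$ put $k_j=M(2-2^{-j})$ and $y_j=\int_{\{\psi>k_j\}}(\psi-k_j)^q$. On $\{\psi>k_{j+1}\}$ we have $\psi\le2^{j+2}(\psi-k_j)$. Hence $y_{j+1}\le Cb^jy_j^\gamma$, with $b=2^{q\gamma}$ and $C$ independent of $j$ and $M$. Choose $M$ so large that $Cy_0^{\gamma-1}\le b^{-1/(\gamma-1)}$. By induction $y_j\le b^{-j/(\gamma-1)}y_0\to0$, and so $\psi\le2M$.
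\end{proof}

\end{document}
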